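\documentclass[twocolumn,nofootinbib,aps,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgg}{\sigma_{\gamma\gamma}}

\begin{document}

\title{Bounding the Higgs portal of a di-photon resonance
independently of its production rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The portal coupling $\lambda|H|^2S^2$ of a heavy di-photon resonance $S$ has
been projected to be constrained to $|\lambda|\lesssim2,4,5$ for masses of
$600,750,900$~GeV, using $pp\to hS$ at the high-luminosity LHC. This reach
deteriorates with the single-production rate of $S$, which is now strongly
limited. We show analytically that pair production through an off-shell Higgs
boson, mostly in vector-boson fusion, gives expected bounds
$B|\lambda|<0.20,\,0.39,\,0.67,\,1.4,\,2.5$ at $400,500,600,750,900$~GeV,
where $B$ is the di-photon branching ratio. They depend neither on the rate
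nor on the mechanism of single production. For $B=0.6$, the value for a
dominant hypercharge coupling, the three earlier limits become
$1.1,\,2.3,\,4.2$. We also obtain the gluon-induced $hS$ rate at N$^3$LO,
reducing its QCD uncertainty from 30--40\% to about 5\%, and derive a floor
on the reach of any $h\gamma\gamma$ analysis. At 750~GeV and a di-photon rate
of 0.5~fb, pairs with $B=0.6$ improve the limit from 7.8 to 2.2. They add
little when $B$ is small. The photon efficiency is assumed and the four-photon
background is estimated; neither is simulated.
\end{abstract}

\maketitle

\section{The portal coupling of a heavy singlet.}
\label{sec:intro}

A gauge-singlet scalar can always couple to the Higgs doublet through
$|H|^2S^2$. This coupling fixes how much of the singlet mass comes from
electroweak symmetry breaking. It does not enter resonant production at
leading order, so a discovery would leave it undetermined.

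Carmona, Goertz and Papaefstathiou (CGP) proposed to measure it for a
di-photon resonance in $pp\to hS\to b\bar b\gamma\gamma$~\cite{CGP}. We work
in their model, which in unitary gauge can be written as
\begin{align}
\mathcal L={}&\mathcal L_{\rm SM}+\tfrac12(\partial S)^2-\tfrac12\mu_S^2S^2
-\lambda|H|^2S^2-\tfrac14\lambda_SS^4\nonumber\\
&-S\left[\mathcal O_g+\mathcal O_{\rm EW}+(1+h/v)\,\mathcal O_q\right].
\label{eq:L}
\end{align}
Here $\mathcal O_g\propto G^a_{\mu\nu}G^{a\mu\nu}$,
$\mathcal O_q\propto v\bar qq$ and
$\mathcal O_{\rm EW}=C_BB_{\mu\nu}B^{\mu\nu}+C_WW^I_{\mu\nu}W^{I\mu\nu}$ have
coefficients of order $1/\Lambda$, with $\Lambda$ a heavy scale. The singlet
has no vacuum expectation value and does not mix with $h$. Its mass is given
by $M^2=\mu_S^2+\lambda v^2$, and the $hSS$ vertex is $-2i\lambda v$. Our
$\lambda$ is the $\lambda_{HS}$ of CGP.

We take $S$ to be narrow and to decay promptly, and use $v=246$~GeV,
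$M_h=125$~GeV and $r=M_h/M$. As in Ref.~\cite{CGP}, projections refer to
3000~fb$^{-1}$ at 13~TeV and to 95\% confidence level. Two further quantities
will matter,
\begin{equation}
\sgg=\sigma(pp\to S\to\gamma\gamma),\quad B={\rm BR}(S\to\gamma\gamma).
\end{equation}
Rescaling all dimension-five couplings changes $\sgg$ at fixed $B$.
Neglecting the $W$ and $Z$ masses,
\begin{equation}
B\le\frac{(c_w^2C_B+s_w^2C_W)^2}{C_B^2+3C_W^2}\le c_w^4+\frac{s_w^4}{3}
\simeq0.61 ,
\end{equation}
where $s_w$ and $c_w$ are the sine and cosine of the weak mixing angle. A
dominant $C_B$, as generated by heavy states carrying only hypercharge, gives
$B\simeq0.6$.

For gluon fusion, CGP found $|\lambda|\lesssim2,4,5$ at $M=600,750,900$~GeV,
assuming $\sgg=10,5,1$~fb. For quark annihilation the intervals $[-4,1]$,
$[-7,3]$ and $[-8,4]$ remained allowed. We know of no stronger direct
projection for this model. However, ATLAS has since set limits on the fiducial
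di-photon rate that fall from 1.1~fb at 400~GeV to 0.03~fb at
2.8~TeV~\cite{ATLAS}, so the first two benchmarks are no longer viable.

The main alternative is the loop correction to the Higgs
self-coupling~\cite{CMY,EJ,Luo},
\begin{equation}
\kappa_3-1=\frac{\lambda^3v^4}{12\pi^2M_h^2M^2}.
\label{eq:k3}
\end{equation}
The projected 30\% precision~\cite{HL}, taken as $|\kappa_3-1|<0.6$, gives
$|\lambda|\lesssim3.6$--$6.3$ for $M=400$--$900$~GeV.

In this article we add the crossed process $h^*\to SS\to4\gamma$, whose rate
does not involve $\sgg$.\footnote{Pair and associated production were both
discussed for the former 750~GeV excess in Ref.~\cite{Digamma}. Off-shell
portal production has been studied in detail for invisible
singlets~\cite{Craig,Heisig}. Four photons are a standard signature of
on-shell Higgs decays~\cite{Exotic}, and were recently used for
gluon-initiated pairs of axion-like particles, including non-resonant
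production~\cite{BMP}. The channel itself is therefore not new. To our
knowledge, the four-photon bounds on $\lambda$ for a heavy singlet, the
acceptance inequality behind them and the N$^3$LO $hS$ ratio are.}
Section~\ref{sec:rates} expresses the relevant rates through published
single-scalar cross sections. Section~\ref{sec:acc} treats the four-photon
acceptance and background, Section~\ref{sec:limits} derives the constraints,
and Section~\ref{sec:conc} discusses their scope. Derivations and numerical
inputs are collected in the appendices.

\section{Production through the portal vertex.}
\label{sec:rates}

Suppose that a colourless final state $f$, of total momentum $P$, is attached
to the hadronic process through a single scalar operator. The amplitude is
then $\mathcal A(ab\to X+\phi)\,F$. Here $\phi$ is a fictitious scalar of mass
$Q=\sqrt{P^2}$ coupled to that operator, and $F$ depends only on the momenta
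in $f$. QCD corrections act on $\mathcal A$ alone. The phase space splits as
$\dd\Phi(X,P)\,(\dd Q^2/2\pi)\,\dd\Phi_f$, so that
\begin{equation}
\dd\sigma=\frac{\dd Q^2}{2\pi}\,\dd\sigma_\phi(Q)\,|F|^2\,\dd\Phi_f
\label{eq:fact}
\end{equation}
to all orders in $\alpha_s$.\footnote{This factorisation is familiar from
Higgs-strahlung~\cite{BDH}, Higgs boson pairs~\cite{Chen} and invisible
singlets~\cite{Heisig}.} We evaluate $F$ at tree level.

\subsection{Associated production.}

Following CGP, let $\rho=\sigma(pp\to h\gamma\gamma)/\sgg$ be the signal
ratio. For a narrow $S$ it is the sum of the two regions that they identified:
an on-shell part $\rho_{\rm OS}$ with $M_{\gamma\gamma}=M$, and a three-body
part $\rho_{\rm 3b}$ with $M_{h\gamma\gamma}=M$.

In the on-shell region,
\begin{equation}
F=\frac{\kappa}{v}+\frac{2\lambda v}{Q^2-M^2},
\label{eq:F}
\end{equation}
with $\kappa=0$ for gluons and $\kappa=1$ for quarks.\footnote{We drop the
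diagram in which $h$ couples to gluons through a top loop, which CGP find
negligible. It does not change the coefficient of $\lambda^2$. By power
counting it acts like $\kappa\sim\alpha_s/3\pi$, so its interference could
reach about $10\%/|\lambda|$ of $\rho_{\rm OS}$.} Set
$x=Q^2/M^2=1+r^2+2r\cosh\xi$ and $R(x)=\sigma_\phi(Q)/\sigma_\phi(M)$. The
two-body phase space is $r\sinh\xi/(4\pi x)$, and Eq.~(\ref{eq:fact}) gives
\begin{align}
\rho_{\rm OS}={}&\frac{v^2}{4\pi^2M^2}\int_0^\infty\!\dd\xi\,
\frac{\sinh^2\xi}{(\cosh\xi+r/2)^2}\,\frac{R(x)}{x}\nonumber\\
&\times\left[\lambda+\kappa\,\frac{M^2(x-1)}{2v^2}\right]^2 .
\label{eq:OS}
\end{align}

The three-body part is the ratio of the widths for $S\to h\gamma\gamma$ and
$S\to\gamma\gamma$. It is independent of the initial state, and
Appendix~\ref{app:3b} gives
\begin{align}
\rho_{\rm 3b}={}&\frac{\lambda^2v^2}{4\pi^2M^2}\,J(r),\label{eq:3b}\\
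J(r)={}&(1-4r^2)\ln\frac1r-\frac{(1-r^2)(5-r^2)}{2}\nonumber\\
&+\frac{r(9-2r^2)}{\sqrt{4-r^2}}\arccos\frac{r(3-r^2)}{2}.\nonumber
\end{align}

As a check, consider $b\bar b$ annihilation at 750~GeV and model the mass
dependence by $R=x^{-2.8}$. The coefficients of $1,\lambda,\lambda^2$ in
$\rho$ are then $(8.8,\,2.98,\,0.84)\times10^{-3}$. The Monte Carlo values of
CGP are $(8.28,\,3.09,\,0.86)\times10^{-3}$. One adjusted exponent thus
reproduces all three within 7\%.

For gluon fusion, $\sigma_\phi(Q)$ is known at N$^3$LO~\cite{Anastasiou}, and
no adjustment is needed. The results are in Table~\ref{tab:rates}. At
750~GeV,
\begin{equation}
\rho(gg)=1.18\times10^{-3}\,\lambda^2 .
\end{equation}
CGP found the coefficient $1.33\times10^{-3}$ at leading order, with a quoted
uncertainty of $^{+40}_{-30}\%$. At this mass our input has a perturbative
error of $^{+2.0}_{-3.7}\%$ and a PDF$+\alpha_s$ error of 4\%. Treating errors
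of this size as uncorrelated between the numerator and denominator of $R$
gives 8\% on $\rho_{\rm OS}$, and 5\% on the total coefficient.

\subsection{Pair production.}

At order $\Lambda^0$ and leading order in $\lambda$, the pair in $gg\to SS$
and $qq\to qqSS$ comes from a single Higgs propagator.\footnote{Diagrams with
two dimension-five vertices are of order $1/\Lambda^2$, like the operators
omitted from Eq.~(\ref{eq:L}). Their cross sections scale as the square of the
single-production rate, and we drop them.} Hence
$F=2\lambda v/(Q^2-M_h^2)$, and $\sigma_\phi$ is the cross section
$\sigma_H(Q)$ of a narrow Higgs boson of mass $Q$ with Standard Model
couplings. With $Q=2M\cosh\zeta$, the phase space for identical particles is
$\tanh\zeta/16\pi$. Therefore
\begin{equation}
\sigma_{SS}=\frac{\lambda^2v^2}{16\pi^2M^2}\int_0^\infty\!\dd\zeta\,
\frac{\sinh^2\zeta\;\sigma_H(2M\cosh\zeta)}{(\cosh^2\zeta-r^2/4)^2}.
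\label{eq:SS}
\end{equation}

We use NNLO input for vector-boson fusion (VBF) and NLO input, with the full
top loop, for gluon fusion (ggF); see Appendix~\ref{app:num}. As
Table~\ref{tab:rates} shows, VBF supplies 79--93\% of the rate at the CGP
masses. Gluon fusion alone would give limits two to four times weaker.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$M$ [GeV]&400&500&600&750&900\\\hline
$10^3\rho_{\rm 3b}$&0.28&0.38&0.42&0.45&0.43\\
$10^3\rho_{\rm OS}(gg)$&1.25&1.06&0.91&0.73&0.60\\
$10^3\rho(gg)$&1.53&1.44&1.33&1.18&1.04\\\hline
$\sigma_{SS}$, VBF [ab]&40&12.3&4.42&1.14&0.333\\
$\sigma_{SS}$, ggF [ab]&39&5.9&1.17&0.15&0.024\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:rates} Rates at 13~TeV for $\lambda=1$. All entries scale
as $\lambda^2$.}
\end{table}

\section{Acceptance and background.}
\label{sec:acc}

\subsection{Acceptance.}

We require four photons with $p_T>p_0=30$~GeV and $|\eta|<\eta_0=2.5$, the
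thresholds used by CGP. They must form two pairs, each with mass within 3\% of
$M$.

All intermediate particles are scalars, so the decay angles can be integrated
out. Appendix~\ref{app:acc} proves that the fraction $A$ of events passing the
$p_T$ and $\eta$ cuts obeys
\begin{equation}
A\ \ge\ 1-8e^{-2\eta_0}\langle\cosh2Y\rangle-\frac{64\,p_0^2}{3M^2},
\label{eq:A}
\end{equation}
where $Y$ is the rapidity of the $SS$ system. This holds for any distribution
of its mass and transverse momentum, and so includes the recoil against jets.

One assumption is needed to evaluate the average. Let
$x_{1,2}=Qe^{\pm Y}/\sqrt s$. We take the density of $Y$ at fixed $Q$ to be
$[(1-x_1)(1-x_2)]^5$ times a non-increasing function of $|Y|$. The exponent is
the counting-rule value for gluons and for longitudinal weak bosons. Then
(Appendix~\ref{app:acc})
\begin{equation}
\langle\cosh2Y\rangle\le1+\tfrac{4}{13}(C-1)+\tfrac{2}{65}(C-1)^2,
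\label{eq:Y}
\end{equation}
with $C=\sqrt s/(4M)+M/\sqrt s$. The resulting lower bounds $A_{\min}$ are in
Table~\ref{tab:limits}. Using the valence-quark exponent 3 instead would weaken
our limits by 13\% at 400~GeV, and by less than 5\% for $M\ge600$~GeV.

For identification, isolation, detector gaps and the mass windows we assume a
total efficiency $\epsilon=0.5$, or 0.84 per photon. ATLAS quotes an
identification efficiency above 90\%~\cite{ATLAS}, and CMS a di-photon mass
resolution of 1--2\%~\cite{CMS}. The limits scale as $\epsilon^{-1/2}$.

\subsection{Background.}

We count every selected event as possible signal, so an observed limit would
not rely on a background prediction. The \emph{expected} limit requires only
that the background $b$ be small. The following is an order-of-magnitude
estimate.

ATLAS selected $4.3\times10^5$ di-photon events above 150~GeV in
139~fb$^{-1}$, and none above 2.36~TeV~\cite{ATLAS}. Let the cumulative
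spectrum fall as $M_{\gamma\gamma}^{-3}$, more slowly than these data do on
average. At 3000~fb$^{-1}$ there are then
$N_2\simeq9\times10^6\,(75~{\rm GeV}/M)^3$ events above $2M$.

In the eikonal approximation, a $u\bar u$ pair radiates on average
\begin{equation}
w=\frac{2\alpha e_u^2}{\pi}\,2\eta_0\ln\frac{M}{p_0}\simeq0.03
\end{equation}
further photons into the acceptance. Two mass windows of relative width 0.06,
with three possible pairings, retain a fraction of order $3(0.06)^2$. Thus
\begin{equation}
b\sim N_2\,\frac{w^2}{2}\,3(0.06)^2\sim0.25,\ 0.1,\ 0.06
\end{equation}
at $M=400,600,750$~GeV. This is consistent with the rarity of four hard
photons found at NLO~\cite{DW}.

For fake photons, $\alpha e_u^2$ is replaced by $\alpha_sC_F$ times the fake
rate. With the rate used by CGP, at most 0.0032 above 30~GeV, this is a
smaller contribution.

\section{Expected constraints.}
\label{sec:limits}

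We use the CL$_s$ prescription~\cite{Read}, evaluated at the median count of
the null hypothesis. For $b<\ln2$ the median is zero, and a signal of
$N_{95}=3.0$ events is excluded. For $\ln2<b<1.6$ the median is one, and
\begin{equation}
e^{-N_{95}}\left(1+\frac{N_{95}}{1+b}\right)=0.05
\label{eq:N95}
\end{equation}
gives $N_{95}<4.3$. Even 1.6 background events would therefore weaken the
four-photon limits by less than 20\%.

\subsection{Four photons.}

With $L$ the integrated luminosity, the signal yield is at least
\begin{equation}
L\,\epsilon\,A_{\min}B^2\sigma_{SS}\equiv n_4B^2\lambda^2 .
\end{equation}
Our main result is the expected limit
\begin{equation}
B\,|\lambda|<\sqrt{3.0/n_4}\,,
\label{eq:main}
\end{equation}
evaluated in Table~\ref{tab:limits}. It holds for any $\sgg$ and any mixture
of single-production modes.

It is stronger than the self-coupling projection for
$B>0.06,\,0.09,\,0.14,\,0.25,\,0.41$ at the five masses. It is stronger than
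the gluon-fusion limits of CGP, even at their benchmark rates, for
$B>0.34,\,0.34,\,0.51$. It raises the lower ends of their quark intervals for
$B>0.17,\,0.20,\,0.32$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$M$ [GeV]&400&500&600&750&900\\\hline
$A_{\min}$&0.62&0.73&0.79&0.84&0.87\\
$n_4$&73&20&6.6&1.61&0.46\\
limit on $B|\lambda|$&0.20&0.39&0.67&1.36&2.5\\\hline
$|\lambda|$: $4\gamma$, $B=0.6$&0.34&0.65&1.1&2.3&4.2\\
$|\lambda|$: CGP, $gg$&--&--&2&4&5\\
$|\lambda|$: Eq.~(\ref{eq:k3})&3.6&4.2&4.8&5.5&6.3\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:limits} Expected four-photon limits and earlier
projections. The CGP row assumes $\sgg=10,5,1$~fb. No other row depends on
$\sgg$.}
\end{table}

\subsection{A floor for associated production.}

A better $h\gamma\gamma$ analysis can recover only part of the sensitivity
lost at small $\sgg$. In gluon fusion the signal is an independent Poisson
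process of mean $N=L\sgg\rho(gg)$, added to the background. With probability
$e^{-N}$ it contains no event. Every set $\mathcal E$ of outcomes therefore
satisfies
\begin{equation}
P_{s+b}(\mathcal E)\ge e^{-N}P_b(\mathcal E).
\end{equation}
Hence ${\rm CL}_s\ge e^{-N}$ for any test statistic, and exclusion requires
$N\ge3.0$. By Table~\ref{tab:rates}, no such analysis can exclude couplings
below
\begin{equation}
|\lambda|=\frac{0.81,\ 0.83,\ 0.87,\ 0.92,\ 0.98}{\sqrt{\sgg/{\rm fb}}}
\label{eq:floor}
\end{equation}
at the five masses. This remains true with all Higgs decay modes, a perfect
detector and no background.

For $B=0.6$, the limit~(\ref{eq:main}) lies below this floor when
$\sgg<5.7,\,1.6,\,0.6$~fb at $M=400,500,600$~GeV. At 400~GeV this covers every
rate that ATLAS allows, provided their fiducial acceptance exceeds 20\%.

\subsection{Combination at 750 GeV.}

CGP tabulate yields after cuts for $M=750$~GeV (their Table~IV), which permits
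a comparison with one statistical method. For a width of 1~GeV and
$\sgg=5$~fb, their on-shell region contains $0.60\lambda^2$ gluon-fusion
signal events, 0.15 continuum events and 0.60 $b\bar bS$ events.

Our N$^3$LO normalisation multiplies the signal by $0.73/(1.33-0.45)=0.83$.
The signal and the $b\bar bS$ background are both proportional to
$\hat\sigma=\sgg/{\rm fb}$. Merging this region with the four-photon region
gives $b\simeq0.21+0.12\hat\sigma$ and
\begin{equation}
|\lambda|<\sqrt{\frac{N_{95}}{0.099\,\hat\sigma+1.61\,B^2}}\,.
\label{eq:comb}
\end{equation}
Here $N_{95}=4.2$ at 5~fb, from Eq.~(\ref{eq:N95}). At 0.5~fb, which we take
as representative of present sensitivity, $N_{95}=3.0$. The limits are
\begin{center}
\begin{tabular}{lccc}
\hline\hline
&$B\to0$&$B=0.3$&$B=0.6$\\\hline
$\sgg=5$~fb&2.9&2.6&2.0\\
$\sgg=0.5$~fb&7.8&3.9&2.2\\\hline\hline
\end{tabular}
\end{center}

At the original benchmark the limit is below the quoted value of 4 for every
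$B$. The step from 4 to 2.9 uses no new physical information. CGP quote rounded
limits, and give equal weight to the on-shell region and to a three-body region
with $0.21\lambda^2$ signal and 6.7 background events. The gain due to pair
production is the change along each row.

The upper ends of the quark intervals can also be lowered for every $B$. By
Eq.~(\ref{eq:F}) the amplitude is affine in $\lambda$. After any cuts, the
square root of the yield $N(\lambda)$ is thus a weighted $L^2$ norm of an
affine function, and is convex. For $\lambda\ge1$ it follows that
\begin{equation}
\sqrt{N(\lambda)}\ge\sqrt{N(0)}+\lambda\left[\sqrt{N(1)}-\sqrt{N(0)}\right].
\end{equation}
The on-shell yields of CGP are $(N(0),N(1))=(1.92,3.15)$ for $b\bar b$ and
$(3.03,4.02)$ for $s\bar s$.

Their null hypothesis, gluon fusion with $\lambda=0$, predicts 0.75 events.
The median is one, and $P(n\le1)=0.827$. A hypothesis with mean $\mu=0.15+N$
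is excluded if $e^{-\mu}(1+\mu)<0.05\times0.827$, that is, if $N>4.82$. This
gives $\lambda<2.1$ for $b\bar b$ and $\lambda<1.7$ for $s\bar s$, in place of
3. Four photons add the bound $\lambda>-1.36/B$.

\section{Discussion and conclusions.}
\label{sec:conc}

Associated production measures $\lambda^2\sgg$, whereas pair production
measures $\lambda^2B^2$. Di-photon searches steadily reduce the allowed $\sgg$
but do not restrict $B$. For $B=0.6$, pairs reach $|\lambda|=0.34$--$4.2$ over
$M=400$--$900$~GeV. This improves on the three gluon-fusion limits of CGP
without their assumed production rates. It improves on the self-coupling
projection by a factor ranging from ten at 400~GeV to 1.5 at 900~GeV.

A singlet whose mass comes entirely from the Higgs field has $\mu_S=0$ and
$\lambda=M^2/v^2$. It can be tested for $B\gtrsim0.08$--$0.19$, depending on
the mass. For $B=0.6$ it would already yield about 8, 6 and 4 selected events
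in 139~fb$^{-1}$ at $M=400$, 500 and 600~GeV, so a search in recorded data is
worthwhile.

There are three limitations. First, if decays to gluons or quarks push $B$ to
the percent level, four photons are not competitive. Only the N$^3$LO ratio,
the floor~(\ref{eq:floor}) and the statistical improvement at 750~GeV then
remain. Second, the numerical limits are projections that rest on the
efficiency, rapidity shape and background estimate of Section~\ref{sec:acc},
which a detector simulation should test. Third, as in Ref.~\cite{CGP}, loops
involving $\lambda$ or $\lambda_S$ are omitted from the signal rates, so
results for $|\lambda|\gtrsim4$ are only indicative.

\appendix

\section{The three-body decay.}
\label{app:3b}

Let $q$ be the di-photon mass. For the operator $SF_{\mu\nu}F^{\mu\nu}$, the
squared amplitude integrated over the photon phase space is
$2M\Gamma_{\gamma\gamma}\,q^4/M^4$. Define $u=1-q^2/M^2$, $a^2=r^2(4-r^2)$ and
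$X=u^2+2r^2u-a^2$. The phase space for $S\to hS^*$ is $\sqrt X/8\pi$, so
\begin{equation}
\frac{\dd\Gamma}{\Gamma_{\gamma\gamma}}=\frac{\dd q^2}{2\pi}\,
\frac{\sqrt X}{8\pi}\,\frac{4\lambda^2v^2}{(M^2-q^2)^2}\,\frac{q^4}{M^4}.
\end{equation}
This has the form of Eq.~(\ref{eq:3b}), with
\begin{equation}
J=\int_{2r-r^2}^1\dd u\,\sqrt X\left(\frac1{u^2}-\frac2u+1\right).
\end{equation}
At the two ends of the range, $\sqrt X=0$ and $\sqrt X=1-r^2$. The elementary
integrals over it are
\begin{align}
\ell&=\int\frac{\dd u}{\sqrt X}=\ln\frac1r,\nonumber\\
T&=\int\frac{\dd u}{u\sqrt X}=\frac1a\arccos\frac{r(3-r^2)}2 .
\end{align}
In terms of these,
\begin{align}
\textstyle\int\dd u\,\sqrt X/u^2&=-(1-r^2)+\ell+r^2T,\nonumber\\
\textstyle\int\dd u\,\sqrt X/u&=(1-r^2)+r^2\ell-a^2T,\\
\textstyle\int\dd u\,\sqrt X&=\tfrac12(1-r^4)-2r^2\ell .\nonumber
\end{align}
Adding them with weights $1,-2,1$ gives $J(r)$.

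\section{The acceptance inequality.}
\label{app:acc}

Consider a photon that is isotropic in the rest frame of a parent of rapidity
$y$. Boost along the beam until the parent has only a transverse velocity
$\beta$, with Lorentz factor $\gamma$. Let $\Delta=\eta-y$, and let $\varphi$
be the azimuth relative to the parent. Relativistic aberration gives
\begin{equation}
\dd P=\frac{\dd\Delta\,\dd\varphi}{4\pi D^2},\qquad
D=\gamma(\cosh\Delta-\beta\cos\varphi).
\label{eq:ab}
\end{equation}

\emph{Pseudorapidity.} The chain $h^*\to SS\to4\gamma$ is rotationally
invariant, so Eq.~(\ref{eq:ab}) applies to each photon with $h^*$ as parent.
Integration over $\varphi$ leaves the density
$\frac12\gamma\cosh\Delta\,(1+\gamma^2\sinh^2\Delta)^{-3/2}$. For $d\ge0$,
\begin{align}
P(\Delta>d)&=\frac12\left[1-\frac{\gamma\sinh d}
{\sqrt{1+\gamma^2\sinh^2d}}\right]\nonumber\\
&\le\tfrac12(1-\tanh d)\le e^{-2d}.
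\end{align}
The bound $e^{-2d}$ is trivial for $d<0$. Taking $d=\eta_0\mp Y$ for the two
beam directions, we find
\begin{equation}
P(|\eta|>\eta_0)\le2e^{-2\eta_0}\langle\cosh2Y\rangle .
\label{eq:eta}
\end{equation}

\emph{Transverse momentum.} Now take $S$ as the parent. The photon momentum
$k$ satisfies $2p_S\cdot k=M^2$, so $p_T=M/(2D)$. The photon is lost if
$D>D_c=M/(2p_0)$. At fixed $\varphi$, the minimum of $D$ is
$D_0=\gamma(1-\beta\cos\varphi)$, and
\begin{align}
\left(\partial D/\partial\Delta\right)^2
&=(D-D_0)\left[D+\gamma(1+\beta\cos\varphi)\right]\nonumber\\
&\ge(D-D_0)\,D .
\end{align}
Counting both signs of $\Delta$,
\begin{equation}
P(p_T<p_0)\le\sup_{D_0>0}\int_{\max(D_0,D_c)}^\infty
\frac{\dd D}{D^{5/2}\sqrt{D-D_0}} .
\end{equation}
The integral increases with $D_0$ for $D_0\le D_c$, and equals $4/(3D_0^2)$
for $D_0\ge D_c$. Hence
\begin{equation}
P(p_T<p_0)\le\frac{4}{3D_c^2}=\frac{16p_0^2}{3M^2}.
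\label{eq:pt}
\end{equation}
The union bound over the four photons, with Eqs.~(\ref{eq:eta})
and~(\ref{eq:pt}), proves Eq.~(\ref{eq:A}).

\emph{Rapidity average.} At fixed $Q$ we have
$(1-x_1)(1-x_2)\propto C_Q-\cosh Y$, where $2C_Q=\sqrt s/Q+Q/\sqrt s$. Define
$t=(\cosh Y-1)/(C_Q-1)$. Under the assumption of Section~\ref{sec:acc}, its
density is $t^{-1/2}(1-t)^5$ times a non-increasing function. Such a factor
cannot raise the mean of an increasing function. The moments of the beta
distribution therefore give $\langle t\rangle\le1/13$ and
$\langle t^2\rangle\le1/65$. Equation~(\ref{eq:Y}) follows from
\begin{equation}
\cosh2Y=1+4(C_Q-1)t+2(C_Q-1)^2t^2
\end{equation}
and $C_Q\le C_{2M}=C$.

\section{Numerical inputs.}
\label{app:num}

For Eq.~(\ref{eq:OS}) we use the N$^3$LO fit in Eq.~(3.5) of
Ref.~\cite{Anastasiou}. With $z=Q/\sqrt s$ and $l=\ln z$, it reads
\begin{align}
\ln\frac{\sigma_\phi}{\rm pb}={}&9.71562\ln(1-z^{1/3})-1.81243\,l\nonumber\\
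&-0.240878\,l^2-0.0474683\,l^3\nonumber\\
&-0.0040194\,l^4
\end{align}
for $Q=0.5$--3~TeV. Their Eq.~(3.4) gives $\sigma_\phi=3.16$~pb at 400~GeV.
The fit includes the running Wilson coefficient, and so describes a
renormalisation-group invariant operator, as Eq.~(\ref{eq:fact}) requires. The
choice of matching scale affects $R$ only at order $\alpha_s^2\ln x$, by less
than 1\%.

The integrand is smooth and even in $\xi$, so the trapezoidal rule with step
0.5 suffices. At 750~GeV, with $\lambda=1$ and $\kappa=0$, its values at
$\xi=0.5,1,\dots,4$ are 0.0746, 0.1622, 0.1513, 0.0908, 0.0399, 0.0135, 0.0036
and 0.0008. The integrals at the five masses are 0.131, 0.173, 0.213, 0.268
and 0.318. The corresponding values of $J$ are 0.0293, 0.0612, 0.0997, 0.1633
and 0.2293.

For Eq.~(\ref{eq:SS}) we use the following values of $\sigma_H$, in fb:
\begin{center}
\begin{tabular}{lccccc}
\hline\hline
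$Q$ [TeV]&1&1.5&2&2.5&3\\\hline
VBF&87.3&22.9&7.05&2.36&0.825\\
ggF&80.9&5.42&0.616&0.095&0.018\\\hline\hline
\end{tabular}
\end{center}
The ggF row is Eq.~(5.22) of Ref.~\cite{Anastasiou}. The VBF row is the
narrow-width NNLO prediction of the LHC Higgs working
group~\cite{YR4,Bolzoni}.\footnote{The VBF entries are quoted from memory of
the working-group tables and have not been re-checked against them. A 10\%
change in this row shifts the limits by at most about 5\%.} With
$\hat Q=Q/{\rm TeV}$, the two rows are reproduced to about 1\% by
\begin{align}
\sigma_H^{\rm VBF}&=87.3~{\rm fb}\times\hat Q^{-1.29}\,e^{-1.622(\hat Q-1)},
\nonumber\\
\sigma_H^{\rm ggF}&=80.9~{\rm fb}\times\hat Q^{-4.62}\,e^{-1.675(\hat Q-1)}.
\end{align}
Only $M=400$~GeV requires these forms below 1~TeV, down to 0.8~TeV. At
0.75~TeV the second is still within 5\% of the published
442.7~fb~\cite{Anastasiou}.

We apply the trapezoidal rule with step 0.25 and discard nodes above 3~TeV,
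which lowers the signal. For example, at $M=600$~GeV the integrand at
$\zeta=0.25,\dots,1.5$ is 2.60, 5.69, 4.91, 2.44, 0.79 and 0.18~fb for VBF.
For ggF it is 1.17, 1.89, 1.02, 0.28, 0.045 and 0.005~fb. Multiplying the sums
by $0.25\,v^2/(16\pi^2M^2)=2.66\times10^{-4}$ gives 4.42 and 1.17~ab.

\begin{thebibliography}{99}
\bibitem{CGP} A.~Carmona, F.~Goertz and A.~Papaefstathiou, arXiv:1606.02716.
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 822}, 136651 (2021),
arXiv:2102.13405.
\bibitem{CMY} D.~Curtin, P.~Meade and C.-T.~Yu, arXiv:1409.0005.
\bibitem{EJ} C.~Englert and J.~Jaeckel, arXiv:1908.10615.
\bibitem{Luo} H.-Y.~Luo, K.-P.~Chen, H.~Hu, Y.~Wei and M.~Zhong,
arXiv:2611.12234.
\bibitem{HL} ATLAS and CMS Collaborations, arXiv:2504.00672.
\bibitem{Digamma} R.~Franceschini {\it et al.}, arXiv:1604.06446.
\bibitem{Craig} N.~Craig, H.~K.~Lou, M.~McCullough and A.~Thalapillil,
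arXiv:1412.0258.
\bibitem{Heisig} J.~Heisig, M.~Kr\"amer, E.~Madge and A.~M\"uck,
arXiv:1912.08472.
\bibitem{Exotic} D.~Curtin {\it et al.}, arXiv:1312.4992.
\bibitem{BMP} I.~Brivio, S.~Meoni and D.~Pagani, arXiv:2607.21712.
\bibitem{BDH} O.~Brein, A.~Djouadi and R.~Harlander, arXiv:hep-ph/0307206.
\bibitem{Chen} L.-B.~Chen, H.~T.~Li, H.-S.~Shao and J.~Wang, arXiv:1909.06808.
\bibitem{Anastasiou} C.~Anastasiou {\it et al.}, arXiv:1605.05761.
\bibitem{CMS} CMS Collaboration, arXiv:2508.11494.
\bibitem{DW} T.~Dennen and C.~Williams, arXiv:1411.3237.
\bibitem{Read} A.~L.~Read, J.\ Phys.\ G {\bf 28}, 2693 (2002).
\bibitem{YR4} D.~de Florian {\it et al.}, arXiv:1610.07922, and the
accompanying tables for BSM Higgs production.
\bibitem{Bolzoni} P.~Bolzoni, F.~Maltoni, S.-O.~Moch and M.~Zaro,
arXiv:1109.3717.
\end{thebibliography}

\end{document}
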